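\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thA}{Theorem 3.3}
\newtheorem*{thB}{Theorem 4.3}
\newtheorem*{thC}{Theorem 6.2}
\newtheorem*{thD}{Corollary 6.3}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\title{ON PRINCIPAL IDEALS OF ENGEL LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. I. Zelmanov conjectured that in an $n$-Engel Lie algebra $L$ of characteristic $p>n$, the ideals generated by single elements are nilpotent of bounded class. We prove this for all elements of $L^N$, a term of the lower central series whose index $N$ depends only on $n$ and $p$. This settles the conjecture for perfect Lie algebras. We also settle it for Lie algebras that are sums of abelian ideals. For arbitrary elements outside $L^N$ the conjecture remains open.
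\end{abstract}

\section{Introduction}

A Lie algebra $L$ is $n$-Engel if $(\operatorname{ad}a)^n=0$ for all $a\in L$. Let $\id{a}$ be the ideal generated by $a$, and write $I^k$ for the $k$th term of the lower central series of a Lie algebra $I$. A conjecture of E. I. Zelmanov (Conjecture (a) in \cite[\S1.6]{DT}) asserts that if $L$ is $n$-Engel of characteristic $p>n$, then there is a $k$ such that
\begin{equation}\label{E1}\tag{1}
\id{a}^k=0\quad\text{for all } a\in L.
\end{equation}

These algebras include the associated Lie algebras of groups of exponent $p$. A. I. Kostrikin proved that they are locally nilpotent, and that each nonzero one has a nonzero abelian ideal (\cite{K}). P. J. Higgins showed that the solvable ones are nilpotent (\cite{H}). Zelmanov proved that all of them are nilpotent once $p$ is large enough in terms of $n$ (\cite{Z}), and then (\ref{E1}) is clear. Nilpotency fails in general, since Yu. P. Razmyslov constructed non-solvable $(p-2)$-Engel Lie algebras for every $p\ge5$ (\cite{R1}). For small $n$, the ideals $\id{a}$ were studied by explicit calculation by G. Havas, M. F. Newman and M. R. Vaughan-Lee in \cite{HNV}, by G. Traustason in \cite{T}, and by Vaughan-Lee in \cite{V2}. Recently C. d'Elb\'ee and Traustason showed in \cite[Lemma 2.7]{DT} that (\ref{E1}) holds if $L$ is a sum of abelian ideals and $\operatorname{Aut}(L)$ has finitely many orbits on $L$.

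We prove (\ref{E1}), for all $n$ and all $p>n$, on a term of the lower central series of bounded index. We do not obtain the conjecture for all elements of all $n$-Engel algebras. The main results are as follows.

Section 3 concerns the associative algebra $A$ generated by $\operatorname{ad}L$, called the enveloping algebra of $L$. Let $A^1$ be $A$ with the identity operator adjoined.

\begin{thA}
There is an integer $J=J(n)$ with the following property. Let $K_1,\dots,K_J$ be pairwise commuting subalgebras of an $n$-Engel Lie algebra of characteristic $p>n$, and let $A_i$ be the subalgebra of $A$ generated by $\operatorname{ad}K_i$. Then $A_1^NA^1A_2^NA^1\cdots A^1A_J^N=0$ for some $N$.
\end{thA}

Kostrikin's theorem implies that $L$ has a series of ideals of bounded length whose factors are sums of abelian ideals, and Zelmanov's proof in \cite{Z} runs along this series. In Section 4 we show that the quotient of $L$ by the sum of its nilpotent ideals is already nilpotent.

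\begin{thB}
There are $N$ and $k_0$, depending only on $n$ and $p$, such that $\id{[a_1,\dots,a_N]}^{k_0}=0$ for all elements $a_1,\dots,a_N$ of an $n$-Engel Lie algebra of characteristic $p>n$.
\end{thB}

For a sum of such commutators, this gives a bound that grows with the number of summands. To remove the dependence we need a polynomial identity for $A$. Its existence is Zelmanov's Conjecture (c) in \cite[\S1.6]{DT}. Vaughan-Lee and Zelmanov deduced it from (\ref{E1}) (see \cite[Corollary 2.12]{DT}). In Section 5 we deduce it from Theorem 4.3 instead. Section 6 contains our main theorem.

\begin{thC}
There are $N$ and $k$, depending only on $n$ and $p$, such that $\id{a}^k=0$ for every $n$-Engel Lie algebra $L$ of characteristic $p>n$ and every $a\in L^N$.
\end{thC}

Here $\id{a}$ is the ideal generated in $L$, not merely in $L^N$. The second case of the next corollary removes the hypothesis on automorphisms from the result of \cite{DT} quoted above, for $n$-Engel algebras with $p>n$.

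\begin{thD}
Let $L$ be an $n$-Engel Lie algebra of characteristic $p>n$. If $L$ is perfect, or if $L$ is a sum of abelian ideals, then (\ref{E1}) holds with $k$ depending only on $n$ and $p$.
\end{thD}

\section{Preparatory Results}

Throughout, $p>n\ge2$. We write $\hat a=\operatorname{ad}a$, and $\hat E=\{\hat a:a\in E\}$ for a subspace $E$. Commutators are right normed, so $[a_1,\dots,a_r]=\hat a_1\cdots\hat a_{r-1}(a_r)$. Since $n!\ne0$, the $n$-Engel identity is equivalent to
\begin{equation}\label{eq:engel}
\sum_{\sigma\in S_n}\hat a_{\sigma(1)}\cdots\hat a_{\sigma(n)}=0.
\end{equation}
An \emph{Engel module} for a Lie algebra is a module on which the operators satisfy \eqref{eq:engel}.

The theorems of Sections 4, 5 and 6 assert identities that can be taken with coefficients in $\FF_p$, and \eqref{eq:engel} survives extension of scalars. So we work over the algebraic closure $\FF$ of $\FF_p$. Let $F$ be the free $n$-Engel Lie algebra on the generators $x_1,x_2,\dots$. It is graded by the degree in each generator. A \emph{T-ideal} is an ideal of $F$ stable under all endomorphisms. A \emph{value} of an element is its image under an endomorphism.

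Part $(i)$ of the next theorem can be found in \cite{K} and \cite[Chapter 3]{V1}. Parts $(ii)$, $(iii)$ and $(iv)$ are from \cite{H}, \cite{Re} and \cite{Ke} respectively.

\begin{theorem}\label{th:known}
\begin{itemize}
\item[$(i)$] (Kostrikin) A nonzero $n$-Engel Lie algebra of characteristic $p>n$ has a nonzero abelian ideal.
\item[$(ii)$] (Higgins) A solvable $n$-Engel Lie algebra of characteristic $p>n$ is nilpotent.
\item[$(iii)$] (Regev) For an associative PI algebra there is a $C$ such that, for all $r$, the multilinear polynomials of degree $r$ span a space of dimension at most $C^r$ modulo its identities.
\item[$(iv)$] (Kemer) An associative PI algebra over a field of characteristic $p>0$ satisfies all multilinear identities of the $s\times s$ matrix algebra over that field, for some $s$.
\end{itemize}
\end{theorem}

The remaining lemmas of this section use standard arguments, which we include for the reader's convenience.

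\begin{lemma}\label{L:pbw}
On an Engel module, the product of the operators of $u_1,\dots,u_r$ is a linear combination of products of fewer than $n$ operators. In each of these products the factors are commutators in the $u_i$, and every $u_i$ is used exactly once.
\end{lemma}

\begin{proof}
Two orderings of a product of $n$ operators differ by shorter products of this kind. So by \eqref{eq:engel}, $n!$ times any one ordering is a combination of shorter products. Now use induction on $r$.
\end{proof}

In particular, in an $n$-Engel algebra $L$ the ideal $\id{a}$ is spanned by the elements $[y_1,\dots,y_j,a]$ with $0\le j<n$ and $y_i\in L$.

\begin{lemma}\label{L:W}
An element $a$ generates a nilpotent ideal of $L$ if and only if $\hat a$ generates a nilpotent ideal of $A$. The set $W$ of all such elements of $F$ is a T-ideal.
\end{lemma}

\begin{proof}
Let $I=\id{a}$. The ideal of $A$ generated by $\hat a$ is $\hat IA^1$, and its $k$th power is $\hat I^kA^1$. Also $I^{k+1}\subseteq\hat I^kL\subseteq I^k$. This proves the first statement. A sum of two nilpotent ideals is nilpotent, so $W$ is an ideal. For $a\in F$, the condition $\id{a}^k=0$ can be tested with the elements $y_i$ above taken to be distinct generators not occurring in $a$. Hence it passes to every homomorphic image of $a$ in an $n$-Engel algebra.
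\end{proof}

The next lemma is the count in V. N. Latyshev's proof of Regev's theorem (\cite{L}).

\begin{lemma}\label{L:lat}
Let $0\ne\alpha\in\FF S_k$ and $r\ge k$. The two-sided ideal $I_\alpha(r)$ of $\FF S_r$ generated by $\alpha$ has codimension at most $k^{2r}$.
\end{lemma}

\begin{proof}
Regard permutations as words. Modulo $I_\alpha(r)$, a word with a decreasing subsequence of length $k$ is a combination of the other words obtained by rearranging these $k$ letters. Those are lexicographically smaller. A word with no such subsequence is a union of fewer than $k$ increasing subsequences. It is determined by the subsequence to which each position and each letter belongs.
\end{proof}

We say that a Lie algebra has \emph{exponential growth} if, for some $C\ge1$ and all $r$, the multilinear Lie polynomials of degree $r$ span a space of dimension at most $C^r$ modulo its identities.

\begin{lemma}\label{L:growth}
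\begin{itemize}
\item[$(i)$] A Lie subalgebra of an associative PI algebra has exponential growth. So does a Lie algebra whose enveloping algebra $A$ is PI.
\item[$(ii)$] If $L$ has exponential growth, then its operators on an Engel module generate a PI algebra.
\item[$(iii)$] If $L$ is $n$-Engel, $T$ is a nilpotent ideal and $L/T$ has exponential growth, then $A$ is PI.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ follows from Theorem \ref{th:known}$(iii)$.

For $(ii)$, consider the multilinear associative polynomials of degree $r$ in variables ranging over $L$, modulo those acting as zero. By Lemma \ref{L:pbw} they span a space of dimension at most $(nC)^r$. The operator algebra is spanned by products of fewer than $n$ operators from $L$. So a multilinear polynomial of degree $m$ is an identity as soon as its $m!$ coefficients satisfy at most $n^m(nC)^{nm}$ homogeneous linear equations. For large $m$ there is a nonzero solution.

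For $(iii)$, apply $(ii)$ to the $L/T$-module $L/T\oplus\bigoplus_iT^i/T^{i+1}$. Its annihilator in $A$ is a nilpotent ideal.
\end{proof}

Let $d_r$ be the dimension of the multilinear part of degree $r$ of the free associative algebra, modulo the ideal generated by all $\sum_{\sigma\in S_n}v_{\sigma(1)}\cdots v_{\sigma(n)}$ with Lie polynomials $v_i$. The following is a case of the known bound on the growth of proper varieties of Lie algebras (see \cite{R2}).

\begin{lemma}\label{L:entire}
For every $C$ we have $C^rd_r<r!$ for all large $r$.
\end{lemma}

\begin{proof}
Call a letter of a word a \emph{record} if it exceeds all later letters. Suppose that some prefix of a multilinear word $w$ has at least $n$ records. Then $w$ has a factor $w_1\cdots w_n$ in which each $w_j$ begins with its largest letter and these first letters decrease. Let $v_j$ be the left normed commutator of the letters of $w_j$. The lexicographically largest word in $\sum_\sigma v_{\sigma(1)}\cdots v_{\sigma(n)}$ is $w_1\cdots w_n$, with coefficient $1$. So $w$ is a combination of smaller words modulo the ideal.

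Let $f_h$ be the exponential generating function of the permutations in which every prefix has at most $h$ records. Cut such a permutation before each letter that exceeds all earlier letters. Each block consists of its largest letter followed by a word of the kind counted by $f_{h-1}$, and the order of the blocks is forced. Hence $f_0=1$ and $f_h(t)=\exp\int_0^tf_{h-1}$. So $f_{n-1}$ is an entire function, and its $r$th Taylor coefficient is at least $d_r/r!$.
\end{proof}

\section{Products of commuting subalgebras}

Let $K_1,\dots,K_J$ be pairwise commuting subalgebras of an $n$-Engel algebra $L$. We call the indices $1,\dots,J$ \emph{colours}. Let $U_i$ be the augmentation ideal of the universal enveloping algebra of $K_i$. For a module $M$ over $K_1\oplus\dots\oplus K_J$ and a set $S$ of colours, put
\[
M(S,N)=\Big(\prod_{i\in S}U_i^N\Big)M,\qquad M(\emptyset,N)=M.
\]
This is a submodule, and it decreases as $S$ or $N$ increases. Both $L$ and $A$ are modules under commutation. Nothing in this section depends on the choice of the ground field.

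\begin{lemma}\label{L:colours}
We have $L(S,1)=0$ if $|S|\ge n$, and $A(S,1)=0$ if $|S|\ge2n$.
\end{lemma}

\begin{proof}
Operators of different colours commute. So by \eqref{eq:engel}, a product of $n$ operators of different colours is zero. This gives the first claim. If we commute $b\in A$ with $2n$ operators of different colours and expand, every term has at least $n$ of them on one side of $b$.
\end{proof}

The next lemma moves a colour from one tensor factor to the whole product.

\begin{lemma}\label{L:transport}
Let $M_1,\dots,M_t$ be modules and $V=M_1\otimes\dots\otimes M_t$. Let $S_1,\dots,S_t$ be sets of colours, and let $T$ be the set of colours lying in exactly one of them. Put $N'=(t+2)N$. Then $\bigotimes_aM_a(S_a,N')$ is contained in
\[
V(T,N)+\sum_{a}\sum_{i\notin S_a}M_1(S_1,N)\otimes\dots\otimes M_a(S_a\cup\{i\},N)\otimes\dots\otimes M_t(S_t,N).
\]
\end{lemma}

\begin{proof}
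Put $\bar M_a=M_a(S_a,N)/\sum_{i\notin S_a}M_a(S_a\cup\{i\},N)$ and $\bar V=\bigotimes_a\bar M_a$. It is enough to show that the image of $\bigotimes_aM_a(S_a,N')$ lies in $\bar V(T,N)$.

Let $i\in T\cap S_a$ and write $\bar V=\bar M_a\otimes V'$. Since $U_i^N$ kills $\bar M_b$ for $b\ne a$, the ideal $U_i^{tN}$ kills $V'$. For $k\in K_i$ we have $km\otimes v=k(m\otimes v)-m\otimes kv$. Repeating this gives
\[
(k_1\cdots k_rm)\otimes v=\sum_{I\subseteq\{1,\dots,r\}}\pm\,k_I(m\otimes k'_Iv).
\]
Here $k_I$ is the product of the $k_j$ with $j\in I$, and $k'_I$ is the product of the others in reverse order. If $r\ge(t+1)N$, only terms with $|I|\ge N$ survive. So $U_i^{(t+1)N}$, acting on the factor $\bar M_a$ alone, maps $\bar V$ into $U_i^N\bar V$. Operators of different colours commute, whichever factors they act on. Applying this for all $i\in T$ proves the lemma.
\end{proof}

\begin{theorem}\label{th:comm}
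There is an integer $J=J(n)$ with the following property. Let $K_1,\dots,K_J$ be pairwise commuting subalgebras of an $n$-Engel Lie algebra of characteristic $p>n$, and let $A_i$ be the subalgebra of $A$ generated by $\hat K_i$. Then $A_1^NA^1A_2^NA^1\cdots A^1A_J^N=0$ for some $N$.
\end{theorem}

\begin{proof}
Let $J>n$ and suppose that the product is nonzero for all $N$. We shall bound $J$ in terms of $n$.

A \emph{pattern} is a sequence $(S_1,\dots,S_r)$ of sets of colours with $r\ge1$. Its \emph{support} is $\bigcup_aS_a$. It is \emph{alive} if
\begin{equation}\label{eq:alive}
\widehat{L(S_1,N)}\cdots\widehat{L(S_r,N)}\ne0\quad\text{for all }N,
\end{equation}
and \emph{dead} otherwise. For a dead pattern the product vanishes for all large $N$. In an alive pattern $|S_a|<n$ for all $a$, by Lemma \ref{L:colours}.

\medskip\noindent\emph{Step 1. Some alive pattern has more than $J-n$ colours in its support.}

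By Lemma \ref{L:pbw}, for every $N$ there is a nonzero product of at least $N$ operators of each colour and $r<Jn$ further operators $\hat u_1,\dots,\hat u_r$. Move the coloured operators to the right, using $\hat k\hat u=\widehat{[k,u]}+\hat u\hat k$. We obtain a nonzero term $\widehat{\kappa_1u_1}\cdots\widehat{\kappa_ru_r}\,\kappa_0$, where the coloured operators are distributed among the products $\kappa_0,\dots,\kappa_r$. Fewer than $n$ colours occur in $\kappa_0$. Every other colour occurs at least $N/(Jn)$ times in some $\kappa_a$ with $a\ge1$. Only finitely many patterns have length less than $Jn$, so the claim follows.

\medskip
Among alive patterns, choose one with support of largest size. Subject to this take $r$ least, and subject to both take $\sum_a|S_a|$ largest. Then $r>(J-n)/n$. Call an ordering of $\{1,\dots,r\}$ alive if the correspondingly reordered pattern is alive. Every such reordered pattern has the same three extremal properties. In particular, adding a colour to one of its sets makes it dead.

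Let $\Gamma$ be the multigraph on $\{1,\dots,r\}$ that has one edge $ab$ for each colour lying in exactly two sets $S_a,S_b$. All degrees in $\Gamma$ are less than $n$.

\medskip\noindent\emph{Step 2. Let $a,b$ be consecutive in an alive ordering and not adjacent in $\Gamma$. For large $N$, exchanging their factors does not change the product of operators $\hat u_c$, $u_c\in L(S_c,N)$, taken in this ordering.}

Let $T$ be the symmetric difference of $S_a$ and $S_b$. Every colour of $S_a\cap S_b$ lies in a third set. So replacing the two entries $S_a,S_b$ by the single entry $T$ gives a shorter pattern with the same support, which is dead. Apply Lemma \ref{L:transport} to $L\otimes L$ and then apply the bracket. It shows that the product with $\widehat{[u_a,u_b]}$ in place of $\hat u_a\hat u_b$ lies in a sum of products \eqref{eq:alive}, each belonging to this shorter pattern or to a pattern with an added colour. All of them vanish when $N$ is large. In particular the new ordering is alive.

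\medskip\noindent\emph{Step 3. The graph $\Gamma$ has fewer than $n$ components.}

Otherwise take the first vertex of each of $n$ components. By Step 2 we can move these vertices to the front and then permute them freely, without changing any product. Then \eqref{eq:engel} shows that $n!$ times every such product is zero, a contradiction.

\medskip\noindent\emph{Step 4. In an alive ordering, fewer than $2n$ edges join an initial segment to its complement.}

Let the segment have length $t$, and let $T$ be the set of colours lying in exactly one of its sets. Every edge leaving the segment gives a colour in $T$. Apply Lemma \ref{L:transport} to $L^{\otimes t}$, followed by the module map $u_1\otimes\dots\otimes u_t\mapsto\hat u_1\cdots\hat u_t$ to $A$. The terms with an added colour contribute nothing to the full product when $N$ is large. Hence $A(T,N)\ne0$, and $|T|<2n$ by Lemma \ref{L:colours}.

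\medskip\noindent\emph{Step 5. Counting alive orderings.}

An alive ordering identifies $\Gamma$ with a multigraph on the positions $1,\dots,r$ having the property in Step 4. Such a multigraph is specified from left to right, by saying at each position which open edges end and how many new ones begin. So there are at most $(2^{2n}\cdot2n)^r$ of them. Each arises from at most $|\operatorname{Aut}\Gamma|$ orderings. Following a spanning forest from one root in each component gives $|\operatorname{Aut}\Gamma|\le r^nn^r$. Thus there are at most $C^r$ alive orderings, where $C$ depends only on $n$.

Choose a set $B$ of $d_r$ words spanning the space whose dimension defines $d_r$. For $\tau\in S_r$, the set $\tau B$ obtained by renaming the letters also spans it. So $\tau B$ contains an alive ordering. Each ordering lies in $\tau B$ for exactly $d_r$ values of $\tau$. Therefore $r!\le C^rd_r$. By Lemma \ref{L:entire} this bounds $r$, and hence $J$, in terms of $n$.
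\end{proof}

Fix $J$ as in the theorem. Let $G$ be the free $n$-Engel algebra on infinitely many generators of each of $J$ colours and infinitely many uncoloured generators. A \emph{mixed commutator} is a commutator $[x,x']$ of two generators of different colours.

\begin{corollary}\label{cr:mixed}
For all $q$ and $w$ there is an $N$ with the following property. Consider a multilinear commutator in $N$ generators of each colour and at most $w$ uncoloured generators, one of which is $u$. It is a linear combination of multilinear commutators $[v_1,\dots,v_s,u]$ in the same generators, in which $q$ of the $v_i$ are mixed commutators and the others are generators.
\end{corollary}

\begin{proof}
Let $G_t$ be the span of the commutators in generators and mixed commutators having at least $t$ entries of the second kind. By expanding the surplus ones, we may take exactly $t$. The algebra $\bigoplus_tG_t/G_{t+1}$ satisfies \eqref{eq:engel}. In it, the generators of the $J$ colours generate pairwise commuting subalgebras. Let $N_0$ satisfy Theorem \ref{th:comm} for every ordering of these subalgebras, and put $N=q+(q+w)N_0$.

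Consider $[v_1,\dots,v_s,u]$ with $t<q$ mixed commutators. These and the uncoloured generators cut $v_1,\dots,v_s$ into at most $t+w$ segments. Each colour occurs at least $N_0$ times in some segment. In the graded algebra we may sort every segment by colour, so the image of our commutator in $G_t/G_{t+1}$ is zero. As $G_{t+1}$ is multigraded, the commutator is a combination of multilinear commutators of the same form with $t+1$ mixed commutators. Induction on $t$ finishes the proof.
\end{proof}

\section{Ideals generated by long commutators}

In this section and the next, $A$ is the enveloping algebra of $F$. For $Y\in F$, let $(Y)$ be the ideal of $A$ generated by $\hat Y$.

\begin{lemma}\label{L:interp}
Suppose that $Y$ is a value of each of $Y_1,\dots,Y_J\in F$. If the ideal $(Y_1)\cdots(Y_J)$ is nilpotent, then $Y\in W$.
\end{lemma}

\begin{proof}
Let $\psi_i(Y_i)=Y$. Choose distinct $t_1,\dots,t_J\in\FF$ and polynomials $\ell_i(t)$ with $\ell_i(t_j)=\delta_{ij}$. Substitute $\sum_i\ell_i(t)\psi_i(x)$ for each generator $x$ occurring in $Y_1,\dots,Y_J$. Then $Y_i$ becomes a polynomial $Y_i(t)\in F[t]$ with $Y_i(t_i)=Y$.

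The hypothesis is a family of identities, so it survives this substitution. Hence there are $Z_1(t),\dots,Z_s(t)$, each equal to some $Y_i(t)$, with
\begin{equation}\label{eq:gauss}
\hat Z_1(t)\,b_1\,\hat Z_2(t)\cdots b_{s-1}\,\hat Z_s(t)=0\quad\text{for all }b_i\in A^1.
\end{equation}
Write $Z_a(t)=\sum_jZ_{a,j}t^j$. For $\mathbf j=(j_1,\dots,j_s)$ put $V_{\mathbf j}=\bigcap_a(Z_{a,j_a})$ and $|\mathbf j|=\sum_aj_a$. The coefficient of $t^{|\mathbf j|}$ in \eqref{eq:gauss} gives $V_{\mathbf j}^s\subseteq\sum V_{\mathbf j'}$, summed over $\mathbf j'\ne\mathbf j$ with $|\mathbf j'|=|\mathbf j|$. Thus $V_{\mathbf j}^{s+1}\subseteq\sum V_{\min(\mathbf j,\mathbf j')}$, where the minimum is taken in each coordinate. By induction on $|\mathbf j|$, every $V_{\mathbf j}$ is nilpotent.

Finally $(Y)\subseteq\sum_j(Z_{a,j})$ for each $a$. So $(Y)^s$ lies in a finite sum of the ideals $V_{\mathbf j}$.
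\end{proof}

\begin{prop}\label{P:step}
Let $I$ be a T-ideal with $I^q\subseteq W$, and let $z\in F$ satisfy $[\id{z},\id{z}]\subseteq I$. Then the T-ideal $Z$ generated by $z$ is nilpotent modulo $W$.
\end{prop}

\begin{proof}
Put $w=Jn$. Let $N$ be given by Corollary \ref{cr:mixed} with $wnq$ in place of $q$, and put $D=(J-1)N$. By Theorem \ref{th:known}$(ii)$ it is enough to prove $(Z^D)^N\subseteq W$. This ideal is spanned by values of elements
\[
Y=[k_1,\dots,k_N],\qquad k_a=[v_{a,1},\dots,v_{a,D}],\qquad v_{a,d}\in\id{z_{a,d}},
\]
where the $z_{a,d}$ are copies of $z$ in disjoint sets of generators. So we must show that $Y\in W$.

Form the graph with vertices $(i,a)$, for $1\le i\le J$ and $1\le a\le N$, in which $(i,a)$ and $(j,b)$ are joined whenever $i\ne j$. Every vertex has degree $D$. Attach to each edge $e$ a copy $z_e$ of $z$ in its own new generators. For each $i$, rename generators in $Y$ so that $z_{a,1},\dots,z_{a,D}$ become the copies attached to the edges at $(i,a)$. Call the result $Y_i=[k_{i,1},\dots,k_{i,N}]$. No edge is used twice for the same $i$, so $Y$ is a value of $Y_i$. If $i\ne j$, then $k_{i,a}$ and $k_{j,b}$ both lie in $\id{z_e}$, where $e$ is the edge joining their vertices. Hence
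\[
[k_{i,a},k_{j,b}]\in I\qquad(i\ne j).
\]

Let $\Omega=\hat Y_1b_1\hat Y_2\cdots b_{J-1}\hat Y_J$, where each $b_i$ is a possibly empty product of fewer than $n$ operators from $\hat F$. Apply Corollary \ref{cr:mixed} to $\Omega(u)$, substituting the $k_{i,a}$ for the generators of colour $i$. It expresses $\Omega$ as a combination of products having $wnq$ mixed factors and fewer than $w$ uncoloured ones. Each product has a segment with no uncoloured factor and at least $nq$ mixed factors.

By Lemma \ref{L:pbw}, this segment is a combination of products of fewer than $n$ operators. In each of them, some operator comes from a multilinear commutator in the $k_{i,a}$ having at least $q$ entries from $I$. That commutator lies in $I^q\subseteq W$. There are only finitely many such commutators, so their operators generate a nilpotent ideal of $A$. This ideal contains $\Omega$ for every choice of the $b_i$. So $(Y_1)\cdots(Y_J)$ is nilpotent, and Lemma \ref{L:interp} gives $Y\in W$.
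\end{proof}

\begin{theorem}\label{th:long}
There are $N$ and $k_0$, depending only on $n$ and $p$, such that $\id{[a_1,\dots,a_N]}^{k_0}=0$ for all elements $a_1,\dots,a_N$ of an $n$-Engel Lie algebra of characteristic $p>n$.
\end{theorem}

\begin{proof}
The T-ideals that are nilpotent modulo $W$ form a directed family. Let $R$ be their union, and suppose $R\ne F$. By Theorem \ref{th:known}$(i)$ there is a $z\notin R$ with $[\id{z},\id{z}]\subseteq R$. By Lemma \ref{L:pbw}, $[\id{z},\id{z}]$ lies in the T-ideal generated by finitely many of its elements. So it lies in one member $I$ of the family. Proposition \ref{P:step} now gives $z\in R$, a contradiction.

Thus $x_1$ lies in a member of the family, and this member must be $F$. So $[x_1,\dots,x_N]\in W$ for some $N$. As in the proof of Lemma \ref{L:W}, the relation $\id{[x_1,\dots,x_N]}^{k_0}=0$ passes to every $n$-Engel algebra.
\end{proof}

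\section{A polynomial identity for the enveloping algebra}

We now shorten the commutator of Theorem \ref{th:long} one entry at a time, at the cost of intersecting with a T-ideal.

Call a T-ideal $T$ \emph{good} if $F/T$ has exponential growth. The intersection of two good T-ideals is good. Moreover, every good T-ideal $T$ contains a finitely generated good T-ideal. Indeed, the enveloping algebra of $F/T$ satisfies a multilinear identity by Lemma \ref{L:growth}$(ii)$. By Lemma \ref{L:pbw} this amounts to finitely many Lie identities, and they generate a good T-ideal by Lemma \ref{L:growth}$(i)$.

Fix a finite set $X$ of generators of $F$. An \emph{$X$-endomorphism} is an endomorphism fixing every element of $X$.

\begin{definition}
A \emph{tensor ideal} $\cJ$ is a family of subspaces $\cJ_r\subseteq F^{\otimes r}$, $r\ge1$, closed under the following operations:
\begin{itemize}
\item[$(i)$] permuting the tensor factors;
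\item[$(ii)$] taking the tensor product with any tensor;
\item[$(iii)$] applying an element of $A$ to one factor;
\item[$(iv)$] applying an $X$-endomorphism to all factors.
\end{itemize}
A subspace $E\subseteq F$ is \emph{thin modulo $\cJ$} if $\alpha E^{\otimes k}\subseteq\cJ_k$ for some $k$ and some nonzero $\alpha\in\FF S_k$.
\end{definition}

In that case $I_\alpha(r)E^{\otimes r}\subseteq\cJ_r$ for all $r\ge k$.

\begin{lemma}\label{L:thin}
Let $c\in F$. Suppose that $\cJ$ contains $\sum_{\sigma\in S_k}[y_{\sigma(1)},c]\otimes\dots\otimes[y_{\sigma(k)},c]$ for all $y_i\in F$. Then $\id{c}$ is thin modulo $\cJ$.
\end{lemma}

\begin{proof}
Let $E_j$ be the span of the $[y_1,\dots,y_i,c]$ with $0\le i\le j$. Then $E_{n-1}=\id{c}$, and $E_0=\FF c$ is thin. Assume that $E_{j-1}$ is thin, by means of $\alpha$. We show that $E_j$ is thin.

Let $\cJ'_r$ be the span of $\cJ_r$ and the pure tensors with a factor in $E_{j-1}$. For an $r\times j$ array $y=(y_{ia})$ of elements of $F$, put
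\[
\Phi(y)=\bigotimes_{i=1}^r[y_{i1},\dots,y_{ij},c]\pmod{\cJ'_r}.
\]
Modulo $E_{j-1}$, each commutator here is symmetric in its first $j$ entries. So by hypothesis, $\Phi$ vanishes when any $k$ entries of one column are symmetrized. Let $I$ be the ideal of $\FF S_r$ generated by the symmetrizer of $S_k$. The algebra $(\FF S_r)^{\otimes j}$ acts on the columns, and its effect on $\Phi$ factors through $(\FF S_r/I)^{\otimes j}$. By Lemma \ref{L:lat} this quotient has dimension at most $k^{2rj}$, which is less than $r!$ for large $r$. Fix such an $r$. Some nonzero $\alpha'\in\FF S_r$ has diagonal image zero in the quotient. The diagonal action permutes the tensor factors of $\Phi$, so $\alpha'E_j^{\otimes r}\subseteq\cJ'_r$.

Now arrange $mr$ tensor factors in $m$ rows of length $r$, and let $\rho$ act as $\alpha'$ on every row. Modulo $\cJ$, the space $\rho E_j^{\otimes mr}$ lies in the span of pure tensors having a factor from $E_{j-1}$ in every row. In such a tensor, some column has factors from $E_{j-1}$ on a set $D$ of $l=\lceil m/r\rceil$ positions. Let $I_D$ be the left ideal of $\FF S_m$ generated by the copy of $I_\alpha(l)$ on $D$. Acting on that column, $I_D$ sends the tensor into $\cJ$.

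By Lemma \ref{L:lat}, $I_D$ has codimension at most $m!\,C^l/l!$, with $C$ independent of $m$. There are at most $2^m$ sets $D$. So for large $m$ some nonzero $\beta$ lies in all the $I_D$. Let $\gamma$ act as $\beta$ on every column. Then $\gamma\rho E_j^{\otimes mr}\subseteq\cJ$. Also $\gamma\rho\ne0$, because the row group and the column group intersect trivially.
\end{proof}

The exchange \eqref{eq:cramer} in the next proof is a form of Cramer's rule, in the spirit of Razmyslov's treatment of Capelli identities (\cite{R2}).

\begin{prop}\label{P:thin}
Let $H=F$, or let $H=\id{c}$ with $c$ in the subalgebra generated by $X$. If $H$ is thin modulo $\cJ$, then $[T,H]^{\otimes l}\subseteq\cJ$ for some good T-ideal $T$ and some $l$.
\end{prop}

\begin{proof}
Suppose not. If $T$ is finitely generated, then by Lemma \ref{L:pbw} the space $[T,H]^{\otimes l}$ is spanned by the images of finitely many tensors under $X$-endomorphisms. So by Zorn's lemma there is a tensor ideal $\cP\supseteq\cJ$ that is maximal subject to containing no $[T,H]^{\otimes l}$ with $T$ good.

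We claim that
\begin{equation}\label{eq:prime}
s,t\notin\cP\ \Longrightarrow\ s\otimes t\notin\cP,
\end{equation}
provided that $s$ and $t$ share no generator outside $X$. The tensor ideal generated by $\cP$ and $s$ is spanned by $\cP$ and the permutations of tensors $(a_1\otimes\dots\otimes a_r)\varphi(s)\otimes v$. Here $a_i\in A^1$, $\varphi$ is an $X$-endomorphism, and $v$ is an arbitrary tensor or is absent. The same holds for $t$. Any two $X$-endomorphisms applied to $s$ and $t$ can be replaced by a single one. So if $s\otimes t\in\cP$, the tensor product of these two larger tensor ideals lies in $\cP$. By maximality both contain $[T,H]^{\otimes l}$ for some good $T$ and some $l$. Then $[T,H]^{\otimes2l}\subseteq\cP$, a contradiction.

Choose $k$ least such that $\alpha H^{\otimes k}\subseteq\cP$ for some nonzero $\alpha\in\FF S_k$. Since $F$ is good and $[F,H]\subseteq H$, we have $H\not\subseteq\cP_1$. So $k\ge2$. We may assume that the identity permutation occurs in $\alpha$. Let $\beta\ne0$ be the part of $\alpha$ supported on the permutations fixing the first position. By minimality of $k$ there are $h_2,\dots,h_k\in H$ with
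\[
\omega=\beta(h_2\otimes\dots\otimes h_k)\notin\cP.
\]
Let $e\in H$ and $a\in A$. Apply $a$ to the first factor of $\alpha(e\otimes h_2\otimes\dots\otimes h_k)\in\cP$. This gives
\begin{equation}\label{eq:cramer}
ae\otimes\omega\equiv\sum_{j=2}^k\gamma_j\,(e\otimes h_2\otimes\dots\otimes ah_j\otimes\dots\otimes h_k)\pmod{\cP},
\end{equation}
where $\gamma_j\in\FF S_k$ depends only on $\alpha$.

Let $a_1,\dots,a_m\in A$. Take copies $\omega_1,\dots,\omega_m$ of $\omega$, built from elements $h_{ij}$, by renaming the generators outside $X$. Choose these generators disjoint from each other and from those in $e$ and the $a_i$. For $\sigma\in S_m$ consider
\[
a_{\sigma(1)}\cdots a_{\sigma(m)}e\otimes\omega_1\otimes\dots\otimes\omega_m.
\]
Use \eqref{eq:cramer} with $\omega_{\sigma(1)}$ to remove $a_{\sigma(1)}$, then with $\omega_{\sigma(2)}$ to remove $a_{\sigma(2)}$, and so on. Modulo $\cP$ we obtain $\sum_{\mathbf j}\gamma_{\sigma,\mathbf j}\,t_{\mathbf j}$, where $\mathbf j$ runs through $\{2,\dots,k\}^m$ and
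\[
t_{\mathbf j}=e\otimes\bigotimes_{i=1}^m(h_{i2}\otimes\dots\otimes a_ih_{ij_i}\otimes\dots\otimes h_{ik})\in H^{\otimes r},\qquad r=(k-1)m+1.
\]
The tensors $t_{\mathbf j}$ do not depend on $\sigma$. The elements $\gamma_{\sigma,\mathbf j}\in\FF S_r$ do not depend on $e$, the $a_i$ or the copies chosen, and they matter only modulo $I_\alpha(r)$.

For large $m$ we have $k^mk^{2r}<m!$. So by Lemma \ref{L:lat} there are scalars $\lambda_\sigma$, not all zero, with $\sum_\sigma\lambda_\sigma\gamma_{\sigma,\mathbf j}\in I_\alpha(r)$ for all $\mathbf j$. By \eqref{eq:prime} we may cancel the factors $\omega_i$. Hence
\[
\sum_\sigma\lambda_\sigma\,a_{\sigma(1)}\cdots a_{\sigma(m)}e\in\cP_1\quad\text{for all }a_i\in A,\ e\in H.
\]
So $A$ acts on $H/(H\cap\cP_1)$ through a PI algebra. Let $T$ be the T-ideal of identities of the image of $F$ in this algebra. It is good by Lemma \ref{L:growth}$(i)$, and $[T,H]\subseteq\cP_1$. This contradicts the choice of $\cP$.
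\end{proof}

\begin{theorem}\label{th:pi}
The enveloping algebra $A$ of $F$ is PI.
\end{theorem}

\begin{proof}
Put $c_j=[x_j,\dots,x_1]$ and $H_j=\id{c_j}$ for $j\ge1$, and put $H_0=F$. We show by descending induction on $j$ that $H_j\cap T$ is nilpotent for some good $T$. For large $j$ this holds with $T=F$, by Theorem \ref{th:long}. The case $j=0$ gives the theorem, by Lemma \ref{L:growth}$(iii)$.

Suppose that $(H_{j+1}\cap T)^k=0$ with $T$ good. Take $X=\{x_1,\dots,x_j\}$. Put $e(y)=[y,c_j]$ if $j\ge1$, and $e(y)=y$ if $j=0$. Let $\cJ$ be the tensor ideal spanned by the permutations of the tensors
\[
\sum_{\sigma\in S_k}a_1e(y_{\sigma(1)})\otimes\dots\otimes a_ke(y_{\sigma(k)})\otimes v,
\]
where $a_i\in A^1$, $y_i\in F$, and $v$ is a pure tensor or is absent. Then $H_j$ is thin modulo $\cJ$. This is Lemma \ref{L:thin} if $j\ge1$, and is immediate if $j=0$. By Proposition \ref{P:thin}, $[T',H_j]^{\otimes l}\subseteq\cJ_l$ for some good $T'$ and some $l$.

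For $t_1,\dots,t_l\in T$ define a linear map
\[
\pi(s_1\otimes\dots\otimes s_l)=\big[[t_1,s_1],\dots,[t_l,s_l]\big].
\]
We claim that $\pi(\cJ_l)=0$. Let $y\notin X$ be a generator not occurring in the $a_i$, the $t_i$ or $v$. Then $\pi$ sends any permutation of $a_1e(y)\otimes\dots\otimes a_ke(y)\otimes v$ to a commutator with $k$ entries in the ideal $\id{e(y)}\cap T$. This ideal is the image of $H_{j+1}\cap T$ under an automorphism, so the commutator is zero. Linearizing in $y$ proves the claim.

It follows that $[T,[T',H_j]]^l=0$. Since $(H_j\cap T\cap T')^3\subseteq[T,[T',H_j]]$, the ideal $H_j\cap T\cap T'$ is solvable. By Theorem \ref{th:known}$(ii)$ it is nilpotent, and $T\cap T'$ is good.
\end{proof}

\section{The conjecture for $L^N$ and for perfect algebras}

We first bound the class of the ideal generated by a sum, independently of the number of summands.

\begin{prop}\label{P:sums}
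For every $k_0$ there is a $k$, depending only on $k_0$, $n$ and $p$, with the following property. If $c_1,\dots,c_m$ are elements of an $n$-Engel algebra $L$ with $\id{c_i}^{k_0}=0$ for all $i$, then $\id{c_1+\dots+c_m}^k=0$.
\end{prop}

\begin{proof}
By Theorems \ref{th:pi} and \ref{th:known}$(iv)$, the enveloping algebra $A$ of $L$ satisfies the multilinear identities of $s\times s$ matrices, where $s$ depends only on $n$ and $p$. Put $a=c_1+\dots+c_m$ and $l=p\,k_0^2s^{2k_0}$. We show that
\begin{equation}\label{eq:final}
\hat ab_1\hat ab_2\cdots b_{l-1}\hat a=0
\end{equation}
whenever each $b_i$ lies in $A$ or equals $1$. Then $k=l+1$ will do.

Expand \eqref{eq:final}, and collect the terms in which $\hat c_i$ is chosen exactly $\mu_i$ times for each $i$. If some $\mu_i\ge k_0$, all these terms vanish. Otherwise, since $\sum_i\mu_i=l$, there is an $e$ with $1\le e<k_0$ such that $\mu_i=e$ for $r\ge l/k_0^2\ge ps^{2e}$ indices $i$.

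The group $S_r$ permutes these indices and acts freely on the collected terms. Each orbit sum is a value of a multilinear polynomial $g$. This polynomial is obtained from one monomial by summing over all permutations of $r$ ordered blocks of $e$ variables, with the other variables kept fixed. Substitute $s\times s$ matrix units for the variables of $g$. A block can take only $s^{2e}$ values, so $p$ of the blocks coincide. The value of $g$ is then a multiple of $p!$, which is zero. So $g$ is an identity of $s\times s$ matrices, and every orbit sum vanishes.
\end{proof}

\begin{theorem}\label{th:main}
There are $N$ and $k$, depending only on $n$ and $p$, such that $\id{a}^k=0$ for every $n$-Engel Lie algebra $L$ of characteristic $p>n$ and every $a\in L^N$.
\end{theorem}

\begin{proof}
Take $N$ and $k_0$ from Theorem \ref{th:long}. Every element of $L^N$ is a finite sum of commutators $[a_1,\dots,a_N]$, so Proposition \ref{P:sums} applies.
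\end{proof}

\begin{corollary}\label{cr:main}
Let $L$ be an $n$-Engel Lie algebra of characteristic $p>n$. If $L$ is perfect, or if $L$ is a sum of abelian ideals, then \textup{(\ref{E1})} holds with $k$ depending only on $n$ and $p$.
\end{corollary}

\begin{proof}
In the first case $L=L^N$. In the second, apply Proposition \ref{P:sums} with $k_0=2$.
\end{proof}

\begin{remark}
Nonzero perfect $n$-Engel algebras exist whenever $F$ is not nilpotent. By \cite{R1} this includes $n=p-2$ and $n=p-1$ for every $p\ge5$. Indeed, the direct limit of copies of $F$ along the endomorphism $x_i\mapsto[x_{2i-1},x_{2i}]$ is perfect. The element $x_1$ survives in it because $F$ is not solvable.
\end{remark}

By Theorem \ref{th:main}, whether $\id{a}$ is nilpotent depends only on the image of $a$ in the nilpotent algebra $L/L^N$. Our arguments do not decide this when the image is nonzero, and that is the part of (\ref{E1}) which remains open.

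\begin{thebibliography}{99}

\bibitem{DT} C. d'Elb\'ee and G. Traustason, \emph{Wilson conjecture for omega-categorical Lie algebras, the Kostrikin case}, arXiv:2612.00351 (2026).

\bibitem{HNV} G. Havas, M. F. Newman and M. R. Vaughan-Lee, \emph{A nilpotent quotient algorithm for graded Lie rings}, J. Symbolic Comput. \textbf{9} (1990), 653--664.

\bibitem{H} P. J. Higgins, \emph{Lie rings satisfying the Engel condition}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 8--15.

\bibitem{Ke} A. R. Kemer, \emph{Multilinear identities of the algebras over a field of characteristic $p$}, Internat. J. Algebra Comput. \textbf{5} (1995), 189--197.

\bibitem{K} A. I. Kostrikin, \emph{Around Burnside}, Springer, Berlin, 1990.

\bibitem{L} V. N. Latyshev, \emph{On Regev's theorem on identities in a tensor product of PI-algebras}, Uspekhi Mat. Nauk \textbf{27} (1972), no. 4, 213--214.

\bibitem{R1} Yu. P. Razmyslov, \emph{On Engel Lie algebras}, Algebra i Logika \textbf{10} (1971), 33--44.

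\bibitem{R2} Yu. P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., Providence, 1994.

\bibitem{Re} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem{T} G. Traustason, \emph{Engel Lie-algebras}, Quart. J. Math. Oxford (2) \textbf{44} (1993), 355--384.

\bibitem{V1} M. R. Vaughan-Lee, \emph{The restricted Burnside problem}, 2nd ed., Oxford University Press, 1993.

\bibitem{V2} M. R. Vaughan-Lee, \emph{5-Engel Lie algebras}, preprint (2024).

\bibitem{Z} E. I. Zelmanov, \emph{Engel Lie algebras}, Siberian Math. J. \textbf{29} (1988), 777--781.

\end{thebibliography}
\end{document}
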